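\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\title[Full and reduced twisted $L^p$-operator algebras]{Rigidity of full and reduced twisted groupoid $L^p$-operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

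\begin{document}

\begin{abstract}
Let $p\in[1,\infty)\setminus\{2\}$. We show that a twist over any Hausdorff étale groupoid is determined by its reduced $L^p$-operator algebra, and that every isometric isomorphism between two such algebras comes from an isomorphism of twists. For the full $L^p$-operator algebra we prove the same for all étale groupoids, Hausdorff or not, and for all locally compact groups. For non-Hausdorff groupoids, the reduced algebra remains rigid when the groups formed by limits of units are amenable, while for $p>1$ every non-amenable group gives a counterexample. Finally, we show that almost isometric isomorphisms of reduced algebras still determine a Hausdorff étale groupoid.
\end{abstract}

\maketitle

\section{Introduction}

An $L^p$-operator algebra is a Banach algebra that can be represented isometrically on an $L^p$-space. Many constructions of $C^*$-algebras have versions of this kind. For $p\neq2$ these tend to retain much more of the data they were built from, because by Lamperti's Theorem an $L^p$-space then has very few isometries.

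For groups, Gardella and Thiel \cite{GT} proved that the reduced algebra $F^p_\lambda(G)$ determines the locally compact group $G$. Hetland and Ortega \cite[Theorem 4.9]{HO} showed that the twisted algebra $F^p_\lambda(G,\sigma)$ also determines the class of the cocycle. Both proofs depend on the regular representation. To our knowledge, it was not known for $p>1$ whether the full algebra of a non-amenable group determines the group.

For étale groupoids, Choi, Gardella and Thiel \cite{CGT} recovered $\G$ from $F^p_\lambda(\G)$ when $\G$ is topologically principal and Hausdorff with compact unit space. Under the same hypotheses, the main theorem of \cite{HO} recovers a twist $\E$ over $\G$ from $F^p_\lambda(\G;\E)$. Gardella and Gundelach \cite{GG} have since studied homomorphisms in the effective Hausdorff case. These works use germs of partial homeomorphisms of the unit space, which cannot detect the interior of the isotropy. Gardella, Palmstrøm and Thiel \cite{GPT} allowed arbitrary isotropy for untwisted Hausdorff groupoids that are ample. They use partial isometries, and so need many compact open bisections.

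In this paper we remove these restrictions. Let $p\in[1,\infty)\setminus\{2\}$. Our main result (Theorem \ref{main}) says that \emph{every isometric isomorphism of twisted groupoid $L^p$-operator algebras is induced by a unique isomorphism of twists} in each of the following cases:
\begin{enumerate}
\item for the reduced algebras of all Hausdorff étale groupoids;
\item more generally, for the reduced algebras of étale groupoids whose limit groups (Definition \ref{limit-def}) are amenable, and of all étale groupoids if $p=1$;
\item for the full algebras of all étale groupoids.
\end{enumerate}
No countability, compactness or disconnectedness is assumed. The hypothesis in (2) cannot be relaxed to admit even one non-amenable group (Theorem \ref{counter}). In particular, the main theorem of \cite{HO} becomes false if the word ``Hausdorff'' is deleted. We also prove that the full algebra $F^p(G,\sigma)$ determines any locally compact group $G$ and the class of $\sigma$ (Theorem \ref{main-group}), and that the $I$-norm algebra determines any twisted étale groupoid (Corollary \ref{sym}). Lastly, a Hausdorff groupoid is already determined by almost isometric isomorphisms (Theorem \ref{small}), as Kalton and Wood \cite{KW} showed for $L^1$-algebras of groups. In this last result we do not recover the twist.

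Our strategy is to reduce everything to the isotropy groups. This has an algebraic precedent in \cite{Ste,ACC}, where ample groupoids are reconstructed under hypotheses on the units of isotropy group rings. The localization in Lemma \ref{local} is an $L^p$-version of a $C^*$-algebraic norm formula of Christensen and Neshveyev \cite{CN,CN2}, and the final passage to the twist follows Kumjian \cite{Kum} and Renault \cite{Ren}. The main new ingredient is the computation of the invertible isometries of a full group algebra. For this we tensor an arbitrary representation with a Gaussian action, which joins it to the regular representation inside one $L^p$-space in such a way that no isometry can act on the two separately.

The paper is organized in the following way. Section 2 collects what we need about isometries. Section 3 treats full twisted group algebras. In Section 4 we introduce the groupoid algebras and study their restrictions to isotropy groups. In Section 5 we compute the $C^*$-core, prove the main theorem and give the counterexamples. Section 6 deals with isomorphisms of small bound.

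\section{Isometries and hermitian operators on $L^p$-spaces}

Scalars are complex, and $p\in[1,\infty)\setminus\{2\}$ unless stated otherwise. We regard $L^p$-spaces as Banach lattices, realized over localizable measures. This class is closed under $\ell^p$-sums, Bochner spaces $L^p(Z;E)$, closed lattice ideals and ultraproducts \cite{Lac,Hei}. For the next theorem see \cite[Theorem 3.7]{GT}, \cite[Proposition 2.7]{CGT} and \cite[Section 2]{BKM}.

\begin{theorem}\label{lamperti}
\begin{enumerate}
\item A surjective linear isometry $T$ between $L^p$-spaces is a weighted composition operator. In particular, $T$ preserves disjointness and $|T\xi|$ depends only on $|\xi|$. Between $\ell^p$-spaces, $T$ is given by a bijection of the bases and weights in $\T$.
\item If $h\in\mathcal B(L^p(\mu))$ and $\norm{e^{ith}}\leq1$ for all $t\in\R$, then $h$ is multiplication by a real function in $L^\infty(\mu)$.
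\end{enumerate}
\end{theorem}

Let $A$ be a Banach algebra with a contractive approximate identity $(e_i)$, and let $M_l(A)\subseteq\mathcal B(A)$ be its left multiplier algebra. A \emph{representation} of $A$ is a nondegenerate contractive homomorphism $\rho\colon A\to\mathcal B(E)$. It extends to a unital contractive homomorphism on $M_l(A)$, with $\rho(v)$ the strong limit of $\rho(ve_i)$. An element $h\in A$ is \emph{hermitian} if $\norm{e^{ith}}\leq1$ in $M_l(A)$ for all $t\in\R$. The span of the hermitian elements is the \emph{$C^*$-core} of $A$. For unital $A$, we write $\U(A)$ for the group of invertible $v$ with $\norm v=\norm{v^{-1}}=1$.

The following lemma is false for $p=2$.

\begin{lemma}\label{three}
Let $E$ be an $L^p$-space and let $(Z,\mathbb P)$ be a probability space containing three disjoint sets of positive measure. Let $T$ be a surjective isometry of $L^p(Z;E)$ and let $S\in\mathcal B(E)$. Suppose that
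$$T(1\otimes\xi)=1\otimes S\xi\qquad\text{and}\qquad T(\zeta\otimes\xi)=\zeta\otimes\xi$$
for all $\xi\in E$ and all $\zeta\in L^p(Z)$ of mean zero. Then $S=1$.
\end{lemma}

\begin{proof}
Let $Z_1,Z_2,Z_3$ be the three sets. For $i=1,2$ we have
$$T(1_{Z_i}\otimes\xi)=1_{Z_i}\otimes\xi+\mathbb P(Z_i)\,1\otimes(S\xi-\xi)\,.$$
These two vectors are disjoint by Theorem \ref{lamperti}. On $Z_3$ both are positive multiples of $S\xi-\xi$, so $S\xi=\xi$.
\end{proof}

\section{$L^p$-rigidity for the full twisted group $L^p$-operator algebra}

Let $G$ be a locally compact group and let $\sigma\colon G\times G\to\T$ be a normalized continuous 2-cocycle. A \emph{$\sigma$-representation} is a strongly continuous map $\rho$ from $G$ to the surjective isometries of an $L^p$-space with $\rho(g)\rho(h)=\sigma(g,h)\rho(gh)$. The regular one acts on $L^p(G)$ by $\lambda(g)\xi(t)=\sigma(g,g^{-1}t)\xi(g^{-1}t)$.

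For $f\in L^1(G,\sigma)$ put $\rho(f)=\int f(g)\rho(g)\,dg$. The algebras $F^p(G,\sigma)$ and $F^p_\lambda(G,\sigma)$ are the completions of $L^1(G,\sigma)$ in the norms $\sup_\rho\norm{\rho(f)}$ and $\norm{\lambda(f)}$. Twisted convolution by the point mass at $g$ defines $u_g\in\U(M_l(F^p(G,\sigma)))$, and $\rho(u_g)=\rho(g)$.

We use the following result from \cite[Theorem 4.3]{HO}, which extends \cite{GT}. For discrete $G$ it follows at once by applying Theorem \ref{lamperti} to the vector $\delta_e$.

\begin{theorem}\label{reduced-isom}
Every surjective isometry in the bicommutant $\lambda(G)''\subseteq\mathcal B(L^p(G))$ has the form $z\lambda(g)$ with $z\in\T$ and $g\in G$.
\end{theorem}

The next lemma is a form of Fell's absorption principle.

\begin{lemma}\label{fell}
Let $\rho$ be a $\sigma$-representation on $E$. Let $\xi\in E$ and $\eta\in E^*$ be such that $c(g)=\langle\rho(g)\xi,\eta\rangle$ has compact support. Then $\langle\rho(d)\xi,\eta\rangle=0$ for every $d\in F^p(G,\sigma)$ with $\lambda(d)=0$.
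\end{lemma}

\begin{proof}
On $L^p(G;E)$ consider the $\sigma$-representation $\rho'(g)\Xi(t)=\rho(g)\Xi(g^{-1}t)$ and the surjective isometry $V\Xi(t)=\rho(t)\Xi(t)$. Then $V^{-1}\rho'(g)V=\lambda(g)\otimes1$. Hence $V^{-1}\rho'(a)V$ agrees with $\lambda(a)\otimes1$ on elementary tensors for all $a\in F^p(G,\sigma)$, and so $\rho'(d)=0$.

Choose $\phi,\psi\in C_c(G)$ with $\int\phi(g^{-1}t)\psi(t)\,dt=1$ for all $g$ in the support of $c$. Then $c(g)=\langle\rho'(g)(\phi\otimes\xi),\psi\otimes\eta\rangle$ for all $g\in G$. By integration and continuity, $\langle\rho(d)\xi,\eta\rangle=\langle\rho'(d)(\phi\otimes\xi),\psi\otimes\eta\rangle=0$.
\end{proof}

\begin{theorem}\label{full-isom}
We have $\U(M_l(F^p(G,\sigma)))=\{zu_g: z\in\T,\ g\in G\}$.
\end{theorem}

\begin{proof}
Let $v\in\U(M_l(F^p(G,\sigma)))$. As $\lambda(G)''$ is strongly closed, it contains $\lambda(v)$. By Theorem \ref{reduced-isom} we may multiply $v$ by some $zu_g$ and assume that $\lambda(v)=1$. We must show that $\rho(v)=1$ for every $\sigma$-representation $\rho$ on an $L^p$-space $E$.

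Let $(\chi_\phi)_{\phi\in C_c(G,\R)}$ be the centered Gaussian process with covariance $\int_G\phi\psi$, realized by the coordinates of $Z=\R^{C_c(G,\R)}$. Left translation permutes the coordinates and preserves their joint law $\mathbb P$. This gives an isometric action $\kappa$ of $G$ on $L^p(Z)$ that fixes the constants.

Call $\zeta$ a \emph{cylinder function} if it is a bounded Lipschitz function of finitely many coordinates. Cylinder functions are dense in $L^p(Z)$, and as functionals they separate the points of $L^1(Z)$. Since $\norm{\chi_\phi-\chi_\psi}_p$ is proportional to $\norm{\phi-\psi}_2$, the action $\kappa$ is strongly continuous. Thus $\tilde\rho=\kappa\otimes\rho$ is a $\sigma$-representation on $L^p(Z;E)$. The map $\xi\mapsto1\otimes\xi$ intertwines $\rho$ and $\tilde\rho$, so
$$\tilde\rho(v)(1\otimes\xi)=1\otimes\rho(v)\xi\,.$$

Let $\zeta,\zeta'$ be cylinder functions, with $\zeta$ of mean zero. For $g$ outside a compact set, the coordinates occurring in $\kappa(g)\zeta$ are uncorrelated with those occurring in $\zeta'$, and hence $\kappa(g)\zeta$ and $\zeta'$ are independent. So for $\xi\in E$ and $\eta\in E^*$ the function
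$$g\mapsto\langle\tilde\rho(g)(\zeta\otimes\xi),\zeta'\otimes\eta\rangle$$
has compact support. We apply Lemma \ref{fell} to $d=ve_i-e_i$ and pass to the limit, obtaining $\langle(\tilde\rho(v)-1)(\zeta\otimes\xi),\zeta'\otimes\eta\rangle=0$. The functionals $\zeta'\otimes\eta$ separate points, so $\tilde\rho(v)$ fixes $\zeta\otimes\xi$. By density this holds for all $\zeta\in L^p(Z)$ of mean zero. Lemma \ref{three} now gives $\rho(v)=1$.
\end{proof}

\begin{theorem}\label{main-group}
Let $p\in[1,\infty)\setminus\{2\}$, and let $\sigma$ and $\sigma'$ be continuous 2-cocycles on locally compact groups $G$ and $H$. Then $F^p(G,\sigma)$ and $F^p(H,\sigma')$ are isometrically isomorphic if and only if there is an isomorphism of topological groups $\theta\colon G\to H$ such that $\sigma$ is cohomologous to $\sigma'\circ(\theta\times\theta)$.
\end{theorem}

\begin{proof}
Give $\U(M_l(F^p(G,\sigma)))$ the topology of pointwise norm convergence. We claim that the bijection $(z,g)\mapsto zu_g$ is a homeomorphism. It is continuous because twisted translation is continuous on $L^1(G)$. Conversely, if $z_iu_{g_i}\to zu_g$, then $z_i\lambda(g_i)\to z\lambda(g)$ strongly. Testing on $1_V$ for a compact neighborhood $V$ of $e$, we see that $g_iV$ eventually meets $gV$. Hence $g_i\to g$, and then $z_i\to z$.

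An isometric isomorphism $\Phi$ extends to the left multiplier algebras and respects this topology. Therefore $\Phi(u_g)=c(g)u_{\theta(g)}$ for a continuous map $c\colon G\to\T$ and a homeomorphism $\theta$. Multiplicativity says that $\theta$ is a homomorphism and
$$\sigma(g,h)c(gh)=c(g)c(h)\sigma'(\theta(g),\theta(h))\,.$$

Conversely, given such $\theta$ and $c$, identify $G$ with $H$. Then $\rho\mapsto c\rho$ is a bijection from $\sigma'$-representations to $\sigma$-representations, so $f\mapsto cf$ extends to an isometric isomorphism.
\end{proof}

\section{The full and reduced twisted groupoid $L^p$-operator algebras}

\subsection{Twists and limit groups.}
An \emph{étale groupoid} is a topological groupoid $\G$ whose unit space $X$ is locally compact Hausdorff and whose range and source maps $r,s$ are local homeomorphisms. We do not assume that $\G$ is Hausdorff. We write $\G_x=s^{-1}(x)$, and $\G_x^x$ for the isotropy group at $x$. If $U$ is an open bisection and $x\in s(U)$, then $Ux$ is the arrow of $U$ with source $x$.

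A \emph{twist} over $\G$ is a central extension of topological groupoids $X\times\T\to\E\xrightarrow{\pi}\G$ that is locally trivial as a $\T$-bundle. An \emph{isomorphism of twists} is a $\T$-equivariant isomorphism of topological groupoids. It amounts to an isomorphism of the base groupoids under which the twists are properly isomorphic in the sense of \cite{HO}.

We work with the line bundle $L=(\CC\times\E)/\T$ over $\G$, where $[t,\varepsilon]=[zt,z\cdot\varepsilon]$. It carries the operations
$$[t,\varepsilon][t',\varepsilon']=[tt',\varepsilon\varepsilon']\,,\qquad[t,\varepsilon]^*=[\bar t,\varepsilon^{-1}]\,,\qquad|[t,\varepsilon]|=|t|\,,$$
and $L|_X=X\times\CC$. We identify $\E$ with the groupoid of unit vectors $[1,\varepsilon]$. Equivariant maps are then those that commute with scalars in $\T$. A vector over $\gamma$ has the range and source of $\gamma$, and we also view it as a section supported at $\gamma$.

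\begin{definition}\label{limit-def}
Let $\omega$ be an ultrafilter on $X$ converging to $x\in X$. The set $H_\omega$ of all limits of $\omega$ in $\G$ is called a \emph{limit group} of $\G$.
\end{definition}

By continuity of the groupoid operations, $H_\omega$ is a subgroup of $\G_x^x$. If $\G$ is Hausdorff, all limit groups are trivial. In general they are the units of Timmermann's Hausdorff cover; see \cite{BGHL}.

\subsection{The algebras.}
Let $U$ be an open bisection over which $L$ is trivial. We write $C_c(U,L)$ for the compactly supported continuous sections over $U$, extended by zero to $\G$. Let $N(\E)$ be the union of all these spaces, and let $\Sigma_c(\G;\E)$ be its span. This is a $*$-algebra with
$$(ff')(\gamma)=\sum_{\alpha\beta=\gamma}f(\alpha)f'(\beta)\,,\qquad f^*(\gamma)=f(\gamma^{-1})^*\,.$$
The set $N(\E)$ contains $C_c(X)$ and is closed under both operations.

\begin{notation}
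An element $n\in N(\E)$ has at most one nonzero value on $\G_x$. We call it $n[x]$, and put $n[x]=0$ if there is none. Every nonzero vector of $L$ has the form $n[x]$ with $\norm n_\infty=|n[x]|$. If $n[x]\neq0$ has range $y$, then
\begin{equation}\label{prod}
(mn)[x]=m[y]\,n[x]\qquad\text{and}\qquad(gn)[x]=g(y)\,n[x]
\end{equation}
for $m\in N(\E)$ and $g\in C_0(X)$.
\end{notation}

\begin{definition}
An \emph{$L^p$-representation} of $\Sigma_c(\G;\E)$ is a nondegenerate homomorphism $\rho$ into the operators on an $L^p$-space such that $\norm{\rho(n)}\leq\norm n_\infty$ for $n\in N(\E)$. Examples are the representations $\lambda_x$ by left convolution on $\ell^p(\G_x,L)$. The \emph{full} algebra $F^p(\G;\E)$ and the \emph{reduced} algebra $F^p_\lambda(\G;\E)$ are the completions of $\Sigma_c(\G;\E)$ in the norms $\sup_\rho\norm{\rho(f)}$ and $\sup_x\norm{\lambda_x(f)}$.
\end{definition}

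These are the algebras of \cite{BKM}, which extend those of \cite{GL} and \cite{HO}. In the rest of this section $A$ denotes either of them.

We have $\norm f_\infty\leq\norm f$ on $\Sigma_c(\G;\E)$, with equality on $N(\E)$. So $C_0(X)\subseteq A$ isometrically, and the positive contractions in $C_c(X)$ form an approximate identity $(e_i)$ for $A$. A real $g\in C_0(X)$ is hermitian, because $e^{itg}a=\lim(e^{itg}e_i)a$. Taking an $\ell^p$-sum, we obtain an isometric representation of $A$ on some $L^p(\mu)$. By Theorem \ref{lamperti}, $C_0(X)$ acts there through a $*$-homomorphism into $L^\infty(\mu)$.

The identity on $\Sigma_c(\G;\E)$ extends to a contraction $a\mapsto j_a$ from $A$ to the bounded sections of $L$. The $(\gamma,\eta)$ matrix entry of $\lambda_x(a)$ is $j_a(\gamma\eta^{-1})$, so $j$ is injective on the reduced algebra. For $g,g'\in C_0(X)$, $n\in C_c(U,L)$ and $r(\eta)=x\in s(U)$, we have by continuity
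\begin{equation}\label{j}
j_{gag'}(\gamma)=g(r(\gamma))\,j_a(\gamma)\,g'(s(\gamma))\,,\qquad j_{n^*a}(\eta)=n[x]^*\,j_a((Ux)\eta)\,.
\end{equation}

A \emph{cut-off at $x$} is a function $f\in C_c(X)$ with $0\leq f\leq1$ that equals $1$ near $x$. We write $\lim_{f\to x}$ for the limit over cut-offs whose supports shrink to $x$.

\begin{lemma}\label{germ}
Let $n,m\in N(\E)$ and $x\in X$. Then $|n[x]|=\lim_{f\to x}\norm{nf}$. Moreover, $n[x]=m[x]$ if and only if $\lim_{f\to x}\norm{(n-m)f}=0$.
\end{lemma}

\begin{proof}
The first claim holds because $y\mapsto|n[y]|$ is continuous and $\norm{nf}=\norm{nf}_\infty$. It also settles the case $n[x]=m[x]=0$. Let $n\in C_c(U,L)$ and $m\in C_c(V,L)$ with $n[x]=m[x]\neq0$. Then $x\in s(U\cap V)$, and for $f$ supported in this open set we have $(n-m)f\in C_c(U\cap V,L)$. The first claim then shows that the limit is zero. The converse follows from $\norm{(n-m)f}\geq\sup_{\G_x}|n-m|$.
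\end{proof}

\subsection{Restriction to the isotropy groups.}
Fix $x\in X$. A choice of unit vectors identifies the finitely supported sections over $\G_x^x$ with a twisted group ring, with cocycle $\sigma_x$ say. Let $A_x$ be $F^p(\G_x^x,\sigma_x)$ if $A$ is the full algebra, and $F^p_\lambda(\G_x^x,\sigma_x)$ if $A$ is the reduced one. By Theorems \ref{reduced-isom} and \ref{full-isom},
\begin{equation}\label{units}
\U(A_x)=\pi^{-1}(\G_x^x)\,.
\end{equation}

\begin{lemma}\label{induce}
Restriction of sections extends to a linear contraction $R_x\colon A\to A_x$. There are a representation $\tau$ of $A$ on an $\ell^p$-sum $\bigoplus_{y\in r(\G_x)}E_y$ and a unital isometric representation $\rho$ of $A_x$ on $E_x$ such that:
\begin{enumerate}
\item each $g\in C_0(X)$ acts on $E_y$ as the scalar $g(y)$;
\item the compression of $\tau(a)$ to $E_x$ is $\rho(R_x(a))$ for all $a\in A$.
\end{enumerate}
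\end{lemma}

\begin{proof}
In the reduced case take $\tau=\lambda_x$ and $E_y=\ell^p(\G_x\cap r^{-1}(y),L)$.

In the full case, let $\rho$ be a unital isometric representation of $A_x$ on an $L^p$-space, and let each $E_y$ be a copy of that space. Choose $w_y\in\E$ with source $x$ and range $y$, with $w_x=1$. For $f\in\Sigma_c(\G;\E)$ and $\xi\in E_y$ set
$$\tau(f)\xi=\sum_{\gamma\in\G_y}\rho\big(w_{r(\gamma)}^*f(\gamma)w_y\big)\xi\,,$$
where the term indexed by $\gamma$ is placed in $E_{r(\gamma)}$. Then $\tau$ is multiplicative. For $n\in N(\E)$, the operator $\tau(n)$ sends distinct summands into distinct summands, so $\norm{\tau(n)}\leq\norm n_\infty$. Thus $\tau$ is an $L^p$-representation.

In both cases (1) is clear and (2) holds on $\Sigma_c(\G;\E)$. Hence $R_x$ is contractive and (2) extends to $A$.
\end{proof}

Note that the coefficient function of $R_x(a)$ is the restriction of $j_a$ to $\G_x^x$.

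\begin{lemma}\label{local}
Let $A$ be the full algebra, $a\in A$ and $\epsilon>0$. There is a cut-off $f$ at $x$ with $\norm{faf}\leq\norm{R_x(a)}+\epsilon$.
\end{lemma}

\begin{proof}
Represent $A$ isometrically on an $L^p$-space $E$. Choose a net $(f_i)$ of cut-offs with supports shrinking to $x$, and an ultrafilter $\omega$ containing the tails of the index set. Let $A$ act coordinatewise on the ultrapower $E_\omega$, and put
$$D=\{\xi\in E_\omega: g\xi=g(x)\xi\text{ for all }g\in C_0(X)\}\,.$$
Since $C_0(X)$ acts on $E$ by multiplication operators, $D$ is a closed lattice ideal, and hence an $L^p$-space. The contraction $P(\xi_i)=(f_i\xi_i)$ of $E_\omega$ satisfies $gP=Pg=g(x)P$ for $g\in C_0(X)$. In particular, its range lies in $D$.

Let $n\in N(\E)$ and $\xi\in D$. Since $n\xi=nf\xi$ for every cut-off $f$ at $x$, Lemma \ref{germ} shows that $n\xi$ depends only on $n[x]$ and $\xi$, and vanishes if $n[x]=0$. Suppose that $n[x]\neq0$ has range $y$. By \eqref{prod}, $gn\xi=g(y)n\xi$ for all $g\in C_0(X)$. If $y\neq x$, we take $g(y)=1$ and $g(x)=0$ to get $Pn\xi=0$. If $y=x$, then $n\xi\in D$.

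It follows from \eqref{prod} that $\rho'(n[x])=n|_D$ defines a unital multiplicative action on $D$ of the vectors over $\G_x^x$. Unit vectors act by contractions, and hence by surjective isometries. So $\rho'$ extends contractively to the full algebra $A_x$. We have shown that
$$PaP=P\rho'(R_x(a))P$$
for $a\in N(\E)$, and therefore for all $a\in A$. Thus $\lim_\omega\norm{f_iaf_i}=\norm{PaP}\leq\norm{R_x(a)}$.
\end{proof}

For the reduced algebra we use a weaker estimate.

\begin{lemma}\label{folner}
Let $A$ be the reduced algebra and let $\omega$ be an ultrafilter on $X$ converging to $x$. If $p=1$ or $H_\omega$ is amenable, then $|\lim_{y\to\omega}j_a(y)|\leq\norm{R_x(a)}$ for all $a\in A$.
\end{lemma}

\begin{proof}
Let $h\in H_\omega$. By local triviality and compactness of $\T$, the units of $\E$ have exactly one limit $w_h\in\pi^{-1}(h)$ along $\omega$. Continuity of the product gives $w_hw_k=w_{hk}$. We claim that
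\begin{equation}\label{limit}
\lim_{y\to\omega}f(y)=\sum_{h\in H_\omega}w_h^*f(h)\qquad\text{for }f\in\Sigma_c(\G;\E)\,.
\end{equation}
We may assume that $f\in C_c(U,L)$. If $U$ meets $H_\omega$, it does so in one point, and \eqref{limit} follows from continuity of $f$ on $U$. Otherwise, let $C\subseteq U$ be the compact support of $f$. Then $C\cap X\notin\omega$, because $\omega$ has no limit in $C$. So both sides vanish.

If $p=1$, the right side of \eqref{limit} has modulus at most $\sum_{\G_x^x}|f|=\norm{R_x(f)}$. In the amenable case, take a finite set $S\subseteq H_\omega$. Consider the vector $\xi=\sum_{k\in S}w_k\in\ell^p(\G_x^x,L)$ and the functional $\eta(\xi')=\sum_{k\in S}w_k^*\xi'(k)$. Then $\norm\xi\norm\eta=|S|$ and
$$\frac{\eta(R_x(f)\xi)}{|S|}=\sum_{h\in H_\omega}\frac{|hS\cap S|}{|S|}\,w_h^*f(h)\,.$$
Letting $S$ run through a Følner net gives the estimate for $f$. The general case follows by density.
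\end{proof}

\begin{definition}
The algebra $A$ is \emph{tame} if one of the following holds:
\begin{enumerate}
\item $A=F^p(\G;\E)$;
\item $A=F^p_\lambda(\G;\E)$, and either $p=1$ or all limit groups of $\G$ are amenable.
\end{enumerate}
\end{definition}

Case (2) includes all Hausdorff groupoids and all groupoids with amenable isotropy groups.

\begin{proposition}\label{tame}
Let $A$ be tame and let $d\in A$.
\begin{enumerate}
\item If $R_x(d)=0$, then $j_d(y)\to0$ as $y\to x$ in $X$.
\item If $d$ commutes with $C_0(X)$ and $R_x(d)=0$ for all $x\in X$, then $d=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the reduced case, (1) follows from Lemma \ref{folner}. In (2), the section $j_d$ vanishes off the isotropy by \eqref{j} and on the isotropy by hypothesis, so $d=0$.

In the full case, (1) follows from Lemma \ref{local}, since $j_d(y)=j_{fdf}(y)$ whenever $f(y)=1$. For (2), fix $\epsilon>0$ and $g\in C_c(X)$ with $0\leq g\leq1$. By Lemma \ref{local} and a partition of unity, there is a finite decomposition $g^p=\sum_ig_i^p$ with $0\leq g_i\in C_c(X)$, together with cut-offs $f_i$ such that $f_ig_i=g_i$ and $\norm{f_idf_i}\leq\epsilon$. Then $g_id=f_idf_ig_i$. In an isometric representation on an $L^p$-space, we get
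$$\norm{gd\xi}^p=\sum_i\norm{g_id\xi}^p\leq\epsilon^p\sum_i\norm{g_i\xi}^p=\epsilon^p\norm{g\xi}^p\,.$$
So $\norm{gd}\leq\epsilon$ for all $g$ and $\epsilon$, and $d=0$.
\end{proof}

\section{Rigidity of twisted groupoid $L^p$-operator algebras}

In the first two subsections $A$ is a tame algebra of a twist $\E$ over $\G$.

\subsection{The $C^*$-core.}
For reduced algebras of Hausdorff groupoids, the following theorem goes back to \cite{CGT,HO,GPT}.

\begin{theorem}\label{core}
The hermitian elements of $A$ are the real functions in $C_0(X)$.
\end{theorem}

\begin{proof}
We have seen that real functions are hermitian. Let $h\in A$ be hermitian. Applying Theorem \ref{lamperti} in an isometric representation, we see that $h$ commutes with $C_0(X)$.

Fix $x\in X$ and use the notation of Lemma \ref{induce}. The operator $\tau(h)$ preserves the joint eigenspace $E_x$ of $C_0(X)$, and acts on it as $\rho(R_x(h))$. Hence $e^{itR_x(h)}\in\U(A_x)$ for all $t\in\R$. By \eqref{units}, the elements of $\U(A_x)$ at distance less than $1$ from the unit are scalars. Differentiating at $t=0$, we obtain $R_x(h)=k(x)1$, where $k(x)=j_h(x)$ is real.

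Take $g\in C_c(X)$ with $g(x)=k(x)$. Proposition \ref{tame}(1) applied to $h-g$ shows that $k$ is continuous at $x$. As $k$ is a uniform limit of functions vanishing outside compact sets, $k\in C_0(X)$. Proposition \ref{tame}(2) gives $h=k$.
\end{proof}

\subsection{Isometric pairs.}
We now describe $N(\E)$ in terms of the Banach algebra $A$. We use a variant of the admissible pairs of \cite{CGT}. The norm condition in it is what allows us to dispense with topological principality.

\begin{definition}\label{pair}
Let $\alpha\colon W\to V$ be a homeomorphism between open subsets of $X$, and write $f^\alpha=f\circ\alpha^{-1}\in C_c(V)$ for $f\in C_c(W)$. An \emph{isometric pair over $\alpha$} is a pair $(a,b)$ in $A$ with $\norm a,\norm b\leq1$ such that, for all $f\in C_c(W)$,
$$af=f^\alpha a\,,\qquad fb=bf^\alpha\,,\qquad baf=f\,,\qquad abf^\alpha=f^\alpha\,.$$
\end{definition}

Call $n\in N(\E)$ a \emph{lift} of $\gamma\in\G$ if $\norm n=1$ and $|n|=1$ on a neighborhood of $\gamma$. In that case $(n,n^*)$ is an isometric pair over a homeomorphism that takes $s(\gamma)$ to $r(\gamma)$.

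\begin{proposition}\label{bisection}
The set $N(\E)$ consists exactly of the products $af$, where $(a,b)$ is an isometric pair over some $\alpha\colon W\to V$ and $f\in C_c(W)$.
\end{proposition}

\begin{proof}
Let $n\in C_c(U,L)$ and let $v\colon U\to\E$ be a continuous section. Write $n=v\cdot(f\circ s)$ with $f\in C_c(s(U))$. Choose $g\in C_c(s(U))$ with $0\leq g\leq1$ and $g=1$ on an open set $W$ containing the support of $f$. For $a=v\cdot(g\circ s)$, the pair $(a,a^*)$ is isometric over $W\ni y\mapsto r(Uy)$, and $n=af$.

Conversely, let $(a,b)$ be an isometric pair over $\alpha\colon W\to V$.

\emph{Step 1: the value at a point.} Fix $x\in W$ and use the notation of Lemma \ref{induce}. Let $\xi\in E_x$. For every $f\in C_c(W)$ with $f(x)=1$ we have
$$\tau(a)\xi=\tau(f^\alpha)\tau(a)\xi\qquad\text{and}\qquad\tau(b)\tau(a)\xi=\xi\,.$$
Hence $\alpha(x)\in r(\G_x)$ and $\tau(a)E_x\subseteq E_{\alpha(x)}$. By symmetry, $\tau(a)$ and $\tau(b)$ are mutually inverse contractions between $E_x$ and $E_{\alpha(x)}$. The same applies to $(n,n^*)$, where $n$ is a lift of an arrow from $x$ to $\alpha(x)$. So $R_x(n^*a)$ and $R_x(bn)$ are mutually inverse contractions in $A_x$. By \eqref{units}, $R_x(n^*a)$ is a unit vector $w$ over $\G_x^x$. Put $v(x)=n[x]w\in\E$.

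The relation $af=f^\alpha a$ and \eqref{j} show that $j_a$ vanishes on the arrows of $\G_x$ whose range is not $\alpha(x)$. The second formula in \eqref{j} then shows that $v(x)$ is the only nonzero value of $j_a$ on $\G_x$.

Let $m\in N(\E)$ with $m[x]=v(x)$. The identity $R_x(m^*c)=w^*R_x(n^*c)$ holds for $c\in\Sigma_c(\G;\E)$, and hence for all $c\in A$. Therefore
\begin{equation}\label{one}
R_x(m^*a)=1\qquad\text{whenever }m[x]=v(x)\,.
\end{equation}

\emph{Step 2: continuity.} Take $m\in C_c(U,L)$ as in \eqref{one}. We subtract a cut-off at $x$ from $m^*a$ and apply Proposition \ref{tame}(1). This gives
$$t(y):=m[y]^*j_a(Uy)=j_{m^*a}(y)\longrightarrow1\qquad\text{as }y\to x\,.$$
For $y$ near $x$ we thus have $j_a(Uy)\neq0$, so that
$$v(y)=j_a(Uy)=t(y)\,m[y]/|m[y]|^2\,.$$
It follows that $v\colon W\to\E$ is continuous and that $U_a=\pi(v(W))$ is open. Since $v(y)$ has source $y$ and range $\alpha(y)$, the set $U_a$ is a bisection, and $v$ trivializes $L$ over it.

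\emph{Step 3: equality in $A$.} Let $f\in C_c(W)$. Choose $g\in C_c(W)$ equal to $1$ on the support of $f$, and define $n\in C_c(U_a,L)$ by $n[y]=g(y)v(y)$. For $k\in C_c(W)$ we have $n^*ak=n^*k^\alpha a=kn^*a$. As $C_c(W)$ is an ideal in $C_0(X)$, the element $d=n^*af-f$ commutes with $C_0(X)$. By \eqref{one},
$$R_y(d)=f(y)\big(R_y(n^*a)-1\big)=0\qquad\text{for all }y\in X\,.$$
So $d=0$ by Proposition \ref{tame}(2). Since $nn^*f^\alpha=f^\alpha$, we conclude that
$$af=f^\alpha a=nn^*af=nf\in N(\E)\,.\qedhere$$
\end{proof}

\subsection{Recovering the twist.}
Let $\E$ and $\F$ be twists over étale groupoids $\G$ and $\HH$ with unit spaces $X$ and $Y$. An isomorphism of twists $\psi\colon\E\to\F$ descends to an isomorphism $\theta\colon\G\to\HH$ and extends linearly to the line bundles. The formula $\psi_*(f)=\psi\circ f\circ\theta^{-1}$ defines an isomorphism $\Sigma_c(\G;\E)\to\Sigma_c(\HH;\F)$ that preserves the full and the reduced norms.

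\begin{theorem}\label{main}
Let $A$ and $B$ be tame algebras of $\E$ and $\F$, with possibly different exponents in $[1,\infty)\setminus\{2\}$. For every isometric isomorphism $\Phi\colon A\to B$ there is a unique isomorphism of twists $\psi\colon\E\to\F$ such that $\Phi=\psi_*$ on $\Sigma_c(\G;\E)$.
\end{theorem}

\begin{proof}
By Theorem \ref{core}, $\Phi$ maps $C_0(X)$ onto $C_0(Y)$. So there is a homeomorphism $\phi\colon X\to Y$ with $\Phi(g)=g\circ\phi^{-1}$ for $g\in C_0(X)$. Hence $\Phi$ and $\Phi^{-1}$ preserve isometric pairs, and $\Phi(N(\E))=N(\F)$ by Proposition \ref{bisection}. By Lemma \ref{germ}, the formula
\begin{equation}\label{psi}
\psi(n[x])=\Phi(n)[\phi(x)]
\end{equation}
defines a modulus preserving map between the nonzero vectors of the two line bundles. It commutes with scalars, and the same construction for $\Phi^{-1}$ gives its inverse.

By construction $s\circ\psi=\phi\circ s$. The second formula in \eqref{prod} gives $r\circ\psi=\phi\circ r$, and the first then shows that $\psi$ is multiplicative.

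For $n\in N(\E)$, the map $(t,x)\mapsto t\,n[x]$ is a homeomorphism from $\CC^\times\times\{x:n[x]\neq0\}$ onto an open subset of $L$. In the charts given in this way by $n$ and $\Phi(n)$, the map $\psi$ is $\mathrm{id}\times\phi$. So $\psi$ is a homeomorphism, and it restricts to an isomorphism of twists. Finally, \eqref{psi} is equivalent to $\Phi=\psi_*$ on $N(\E)$. This proves both the formula and uniqueness.
\end{proof}

\begin{corollary}\label{classify}
Let $p\in[1,\infty)\setminus\{2\}$, and let $\E$ and $\F$ be twists over arbitrary étale groupoids $\G$ and $\HH$. The following are equivalent:
\begin{enumerate}
\item the twists $\E$ and $\F$ are isomorphic;
\item $F^p(\G;\E)$ and $F^p(\HH;\F)$ are isometrically isomorphic.
\end{enumerate}
If $p=1$, or if all limit groups of $\G$ and $\HH$ are amenable (for instance, if both groupoids are Hausdorff), these are also equivalent to:
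\begin{enumerate}
\setcounter{enumi}{2}
\item $F^p_\lambda(\G;\E)$ and $F^p_\lambda(\HH;\F)$ are isometrically isomorphic.
\end{enumerate}
\end{corollary}

Let $F^{p,*}_\lambda(\G;\E)$ be the completion of $\Sigma_c(\G;\E)$ in the maximum of the reduced norms of $f$ and $f^*$. For $p=1$ this is the $I$-norm. The next result was proved in \cite{GPT} for untwisted, ample, Hausdorff groupoids.

\begin{corollary}\label{sym}
In Corollary \ref{classify}(3), one may replace $F^p_\lambda$ by $F^{p,*}_\lambda$. In particular, the $I$-norm algebra determines every twisted étale groupoid.
\end{corollary}

\begin{proof}
The contraction $F^{p,*}_\lambda(\G;\E)\to F^p_\lambda(\G;\E)$ is injective. Indeed, if $f_k\to0$ and $f_k^*\to b$ in the reduced algebra, then $j_b=0$ and so $b=0$. This contraction preserves the approximate identity $(e_i)$, and hence hermitian elements. It also preserves isometric pairs. As the norm on $N(\E)$ is unchanged, Lemma \ref{germ}, Theorem \ref{core} and Proposition \ref{bisection} hold for $F^{p,*}_\lambda(\G;\E)$. The proof of Theorem \ref{main} uses nothing else.
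\end{proof}

\subsection{Necessity of the hypotheses.}
The groupoids below are a standard source of non-Hausdorff examples; see \cite{KS}.

\begin{theorem}\label{counter}
Let $\Gamma$ be any non-amenable discrete group. There are two non-isomorphic, topologically principal étale groupoids with unit space $[0,1]$, whose only nontrivial limit group is $\Gamma$, and whose reduced $L^p$-operator algebras are isometrically isomorphic for all $p\in(1,\infty)$.
\end{theorem}

\begin{proof}
For $t\in[0,1]$, let $\G(t)$ be the quotient of the group bundle $[0,1]\times\Gamma$ in which each fiber over $y\neq t$ is collapsed to a point. It is étale, and it is covered by the open bisections coming from the sets $[0,1]\times\{g\}$. Its isotropy is $\Gamma$ at $t$ and trivial elsewhere. The limit group of a free ultrafilter converging to $t$ is $\Gamma$, and all other limit groups are trivial. No homeomorphism of $[0,1]$ takes $0$ to $1/2$, so $\G(0)\not\cong\G(1/2)$.

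Take the trivial twist. Describe an element of the convolution algebra by the continuous extension $f$ of its restriction to $[0,1]\setminus\{t\}$, and by its restriction $c$ to $\Gamma$. This identifies the convolution algebra with
$$\Big\{(f,c)\in C[0,1]\oplus\CC\Gamma: f(t)=\sum_{g}c(g)\Big\}\,,$$
and the reduced norm with $\max\{\norm f_\infty,\norm{\lambda(c)}\}$.

By Kesten's criterion \cite{Kes}, there is a finitely supported probability measure $\mu$ on $\Gamma$ with $\norm{\lambda(\mu)}<1$ on $\ell^2(\Gamma)$. By interpolation the same holds on $\ell^p(\Gamma)$. So $(f,f(t)\mu^k)\to(f,0)$ for every $f\in C[0,1]$. Hence $F^p_\lambda(\G(t))=C[0,1]\oplus F^p_\lambda(\Gamma)$ with the maximum norm, and this does not depend on $t$.
\end{proof}

\begin{remark}\label{contractive}
Theorem \ref{main} fails for $p=2$, as the two groups of order four show. It also fails for isomorphisms that are merely contractive. The Gelfand transform $F^p_\lambda(\mathbb Z_2)\to\CC^2$ is a contractive isomorphism onto the algebra of a two-point space. Its inverse has norm at most $2^{|1/p-1/2|}$, by interpolation between the exponents $1$, $2$ and $\infty$.
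\end{remark}

\section{Isomorphisms with small bound}

In contrast with Remark \ref{contractive}, isomorphisms that are close enough to being isometric still determine the groupoid. The following lemma is a version of a theorem of Alspach \cite{Als}. We include a proof of the form that we need.

\begin{lemma}\label{alspach}
For every $\epsilon>0$ there is $K>1$, depending only on $p$ and $\epsilon$, such that every invertible $T\colon\ell^p(I)\to\ell^p(J)$ with $\norm T,\norm{T^{-1}}\leq K$ lies within $\epsilon$ of a surjective isometry.
\end{lemma}

\begin{proof}
Suppose that $T_k$ is a counterexample for $K=1+1/k$. Take limits along a free ultrafilter, and let $T$ be the ultraproduct of the $T_k$. It is a surjective isometry of $L^p$-spaces, so Theorem \ref{lamperti} applies to $T$ and $T^{-1}$.

A unit vector $(\xi_k)$ fails to be a sum of two disjoint nonzero vectors exactly when $\lim\norm{\xi_k}_\infty=1$. So $T_k$ and $T_k^{-1}$ send each basis vector to a unimodular multiple of a basis vector, up to an error that tends to zero uniformly. After composing with surjective isometries, we may assume that $T_k$ acts on one space $\ell^p(I_k)$ and that its diagonal $D_k$ satisfies $\norm{D_k-1}\to0$.

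We have $D_k\xi=\int uT_ku\,\xi\,du$, where $u$ ranges over the compact group of diagonal operators with entries $\pm1$. As $|T\xi|$ depends only on $|\xi|$, for every bounded sequence $(\xi_k)$ we have
$$\sup_u\big\lVert\,|T_ku\xi_k|-|T_k\xi_k|\,\big\rVert\to0\,.$$
Hence $|\xi|\leq|T\xi|$ for all $\xi$ in the ultraproduct, and equality holds because the norms agree. So $T$ commutes with every sequence of coordinate projections, which gives $\sup_u\norm{uT_ku-T_k}\to0$. Therefore $\norm{T_k-D_k}\to0$ and $\norm{T_k-1}\to0$, a contradiction.
\end{proof}

\begin{theorem}\label{small}
For every $p\in[1,\infty)\setminus\{2\}$ there is $K_p>1$ with the following property. Let $\E$ and $\F$ be twists over Hausdorff étale groupoids $\G$ and $\HH$. If there is an algebra isomorphism $\Phi\colon F^p_\lambda(\G;\E)\to F^p_\lambda(\HH;\F)$ with $\norm\Phi,\norm{\Phi^{-1}}\leq K_p$, then $\G\cong\HH$.
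\end{theorem}

\begin{proof}
Assume that $\norm\Phi,\norm{\Phi^{-1}}\leq K$. We write $c\approx c'$ if $\norm{c-c'}$ is bounded by a quantity that depends only on $p$ and $K$ and tends to $0$ as $K\to1$. Only finitely many such bounds occur, and we take $K$ close enough to $1$ for all of them. All functions on unit spaces denoted $f$ or $g$ have norm at most $1$. Since the groupoids are Hausdorff, all sections $j_a$ are continuous.

\emph{Step 1: the unit spaces.} Put $\Theta(f)=j_{\Phi(f)}|_Y\in C_0(Y)$, so that $\lambda_y(\Theta(f))$ is the diagonal of $\lambda_y(\Phi(f))$. Let $h\in C_0(X)$ be real. The operators $\exp(it\lambda_y(\Phi(h)))$ have norm at most $K^2$, so by Lemma \ref{alspach} they are close to weighted permutations. The permutation is locally constant in $t$, and hence trivial. Thus $\lambda_y(\Phi(\sin h))$ is close to a diagonal operator, and so to its own diagonal. Every real $f$ has the form $\sin h$, so $\Phi(f)\approx\Theta(f)$ for all $f$. The same holds for $\Phi^{-1}$ and the corresponding map $\Theta'$. It follows that
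$$\Theta(fg)\approx\Theta(f)\Theta(g)\,,\qquad\Theta\Theta'\approx\mathrm{id}\,,\qquad\Theta'\Theta\approx\mathrm{id}\,.$$

For $y\in Y$, the functional $f\mapsto\Theta(f)(y)$ is a Radon measure $\mu$ on $X$ with $\norm\mu\approx1$. By Lusin's Theorem, $\mu(S\cap S')\approx\mu(S)\mu(S')$ for all Borel sets. Call $S$ large if $|\mu(S)|>1/2$. Then $\mu(S)\approx1$ for large sets and $\mu(S)\approx0$ for the others, and large sets are closed under finite intersections. By regularity there are large compact sets, and their intersection $C$ is large. If $C$ had two points, it would be the union of two proper compact subsets, giving $\mu(C)\approx0$. So $C$ is one point $\phi(y)$, and $\mu\approx\delta_{\phi(y)}$.

The map $\phi\colon Y\to X$ is continuous. Indeed, if $f(\phi(y))=1$, then $\phi$ maps the neighborhood $\{|\Theta(f)|>1/2\}$ of $y$ into the support of $f$. The map obtained from $\Theta'$ is a continuous inverse of $\phi$. We identify $Y$ with $X$, so that $\Phi(f)\approx f$ and $\Phi^{-1}(f)\approx f$.

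\emph{Step 2: lifts.} Let $n$ be a lift of $\gamma\in\G_x$, so that $(n,n^*)$ is an isometric pair over some $\alpha\colon W\to V$ with $\alpha(x)=r(\gamma)$. Then $a=\Phi(n)$ and $b=\Phi(n^*)$ satisfy the four relations of Definition \ref{pair} with $\approx$ in place of equality.

Fix $y\in X$ and put $T=\lambda_y(a)$ and $T'=\lambda_y(b)$. Let $Q_W$ and $Q_V$ be the coordinate projections onto the arrows of $\HH_y$ with range in $W$ and in $V$. Letting $f$ increase to $1_W$ and taking strong limits, we get
$$TQ_W\approx Q_VT\,,\quad Q_WT'\approx T'Q_V\,,\quad T'TQ_W\approx Q_W\,,\quad TT'Q_V\approx Q_V\,.$$
So Lemma \ref{alspach} applies to $Q_VTQ_W$ as an operator between the ranges of the projections. Hence $TQ_W\approx S_y$, where $S_y$ is a partial permutation matrix with weights in $\T$ and initial projection $Q_W$.

The column and the row of $TQ_W$ indexed by $y$ list the values of $j_a$ on the arrows of $s^{-1}(W)$ with source $y$ and with range $y$, respectively. Therefore
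$$U=\{\eta\in\HH: s(\eta)\in W,\ |j_a(\eta)|>1/2\}$$
is an open bisection with $s(U)=W$. Let $v=j_a/|j_a|$ on $U$. Convolution by $v$ has its nonzero entries in the same positions as $S_y$, with nearby values, so it is close to $S_y$ in norm. Multiplying $v$ by a cut-off at $x$ supported in $W$, we obtain a lift $m$ of $Ux$ such that
\begin{equation}\label{near}
\Phi(n)f\approx mf\qquad\text{for all $f$ supported sufficiently near }x\,.
\end{equation}

\emph{Step 3: the isomorphism.} Put $\theta(\gamma)=Ux$. By \eqref{near}, $\lambda_x(\Phi(n))\delta_x$ is close to a unit vector over $\theta(\gamma)$, and this property determines $\theta(\gamma)$.

If $n'$ is another lift of $\gamma$, we may rescale it so that $n'[x]=n[x]$. By Lemma \ref{germ}, $\norm{(n-n')f}$ is arbitrarily small for suitable cut-offs $f$ at $x$. Since $\lambda_x(\Phi(f))\delta_x\approx\delta_x$, the two lifts give the same arrow. As $n$ is also a lift of every $\gamma'$ near $\gamma$, we have $\theta(\gamma')=Us(\gamma')$ there. So $\theta$ is continuous.

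The relation $af\approx f^\alpha a$ and \eqref{j} give $r(\theta(\gamma))=r(\gamma)$. Let $n_1$ be a lift of an arrow $\gamma_1$ with source $r(\gamma)$, and let $m_1$ be the corresponding lift of $\theta(\gamma_1)$. Then $n_1n$ is a lift of $\gamma_1\gamma$, and
$$\lambda_x(\Phi(n_1n))\delta_x\approx\lambda_x(\Phi(n_1))\,m[x]\approx m_1[r(\gamma)]\,m[x]\,.$$
So $\theta$ is multiplicative. Finally, applying $\Phi^{-1}$ to \eqref{near} gives $nf\approx\Phi^{-1}(m)f$. Hence the homomorphism constructed from $\Phi^{-1}$ sends $\theta(\gamma)$ back to $\gamma$. By symmetry, it is a continuous inverse of $\theta$.
\end{proof}

By Remark \ref{contractive}, any such constant satisfies $K_p<2^{|1/p-1/2|}$. We have not determined the best constant, nor whether the twists in Theorem \ref{small} must also be isomorphic.

\begin{thebibliography}{99}

\bibitem{Als} D. E. Alspach, \emph{Small into isomorphisms on $L_p$ spaces}, Illinois J. Math. 27 (1983), 300--314.

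\bibitem{ACC} B. Armstrong, G. G. de Castro, L. O. Clark, K. Courtney, Y.-F. Lin, K. McCormick, J. Ramagge, A. Sims and B. Steinberg, \emph{Reconstruction of twisted Steinberg algebras}, arXiv:2101.08556.

\bibitem{BKM} K. Bardadyn, B. Kwa\'sniewski and A. McKee, \emph{Banach algebras associated to twisted étale groupoids: inverse semigroup disintegration and representations on $L^p$-spaces}, J. Funct. Anal. 289 (2025), 111163.

\bibitem{BGHL} K. A. Brix, J. Gonzales, J. B. Hume and X. Li, \emph{On Hausdorff covers for non-Hausdorff groupoids}, arXiv:2503.23203.

\bibitem{CGT} Y. Choi, E. Gardella and H. Thiel, \emph{Rigidity results for $L^p$-operator algebras and applications}, Adv. Math. 452 (2024), 109747.

\bibitem{CN} J. Christensen and S. Neshveyev, \emph{(Non)exotic completions of the group algebras of isotropy groups}, arXiv:2012.11446.

\bibitem{CN2} J. Christensen and S. Neshveyev, \emph{Isotropy fibers of ideals in groupoid $C^*$-algebras}, arXiv:2308.10768.

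\bibitem{GG} E. Gardella and J. Gundelach, \emph{Embeddings of $L^p$-operator algebras}, arXiv:2601.15204.

\bibitem{GL} E. Gardella and M. Lupini, \emph{Representations of étale groupoids on $L^p$-spaces}, Adv. Math. 318 (2017), 233--278.

\bibitem{GPT} E. Gardella, M. Palmstrøm and H. Thiel, \emph{Rigidity of pseudofunction algebras of ample groupoids}, arXiv:2506.09563.

\bibitem{GT} E. Gardella and H. Thiel, \emph{Isomorphisms of algebras of convolution operators}, Ann. Sci. Éc. Norm. Supér. (4) 55 (2022), 1433--1471.

\bibitem{Hei} S. Heinrich, \emph{Ultraproducts in Banach space theory}, J. Reine Angew. Math. 313 (1980), 72--104.

\bibitem{HO} E. V. Hetland and E. Ortega, \emph{Rigidity of twisted groupoid $L^p$-operator algebras}, J. Funct. Anal. 285 (2023), 110037; arXiv:2209.11447.

\bibitem{KW} N. J. Kalton and G. V. Wood, \emph{Homomorphisms of group algebras with norm less than $\sqrt2$}, Pacific J. Math. 62 (1976), 439--460.

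\bibitem{Kes} H. Kesten, \emph{Full Banach mean values on countable groups}, Math. Scand. 7 (1959), 146--156.

\bibitem{KS} M. Khoshkam and G. Skandalis, \emph{Regular representation of groupoid $C^*$-algebras and applications to inverse semigroups}, J. Reine Angew. Math. 546 (2002), 47--72.

\bibitem{Kum} A. Kumjian, \emph{On $C^*$-diagonals}, Canad. J. Math. 38 (1986), 969--1008.

\bibitem{Lac} H. E. Lacey, \emph{The isometric theory of classical Banach spaces}, Springer, 1974.

\bibitem{Ren} J. Renault, \emph{Cartan subalgebras in $C^*$-algebras}, Irish Math. Soc. Bull. 61 (2008), 29--63.

\bibitem{Ste} B. Steinberg, \emph{Diagonal-preserving isomorphisms of étale groupoid algebras}, J. Algebra 518 (2019), 412--439.

\end{thebibliography}

\end{document}
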